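\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cP}{\mathcal{P}}

\title{Acylindrically Arboreal Hyperbolic Groups without Quasi-convex Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an acylindrical action of a finitely presented group on a tree is dominated by a finite height splitting with finitely generated edge stabilisers, provided that finitely generated subgroups of edge stabilisers have finite height in the adjacent vertex stabilisers. This extends a theorem of Cohen, and we show that the hypothesis cannot be removed. In particular, we construct a $C'(1/6)$ group that has an acylindrical hierarchy over finitely generated free groups but no non-trivial quasi-convex splitting, an acylindrically arboreal hyperbolic group with no quasi-convex codimension one subgroup, and a finitely presented acylindrically arboreal group with no non-trivial acylindrical splitting over finitely generated subgroups. These examples answer three questions of Cohen in the negative.
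\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a hyperbolic group acting minimally on a tree. If the edge stabilisers are quasi-convex then the action is acylindrical, by a theorem of Gitik, Mj, Rips and Sageev \cite{GMRS}, and if the vertex stabilisers are also virtually compact special then so is $G$, by a theorem of Wise \cite[Theorem~13.1]{Wise21}. Acylindricity is usually far easier to check than quasi-convexity, so one would like to be able to trade any acylindrical splitting for a quasi-convex one. In this paper we extend the range in which a trade of this kind is known, and prove that in general it is impossible.

\begin{definition}
An action of a group $G$ on a tree $T$ is \emph{$(k,C)$-acylindrical} if no path of length $k$ is fixed pointwise by more than $C$ elements, and \emph{acylindrical} if this holds for some $k$ and $C$. It is \emph{non-elementary} if $G$ preserves neither a point nor a line. A group with a non-elementary acylindrical action on a tree is \emph{acylindrically arboreal}.
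\end{definition}

We call an action on a tree a \emph{quasi-convex splitting}, or a \emph{finite height splitting} (c.f.\ Definition~\ref{def:height}), if all of its edge stabilisers have the corresponding property in $G$. An action on $T'$ \emph{dominates} an action on $T$ if there is an equivariant graph epimorphism $T'\to T$. Quasi-convex subgroups have finite height \cite{GMRS}. The converse is a question of Swarup \cite{Bestvina}, which is recorded as open in \cite{DMT}.

\begin{conjecture}\label{conj}
Finitely generated subgroups of finite height in hyperbolic groups are quasi-convex.
\end{conjecture}

When the vertex groups are hyperbolic and the edge groups are quasi-convex in them, the passage from acylindricity or finite height to quasi-convexity is due to Kapovich \cite{Kap01} and Mitra \cite{Mitra}. The closest earlier work to ours is that of Cohen \cite[Theorem~1.4]{CohenQC}, who allows infinitely generated stabilisers. Call a group \emph{locally finite height} if its finitely generated subgroups all have finite height in it. Cohen considers a minimal non-elementary acylindrical action of a finitely presented group $G$ with bounded finite subgroups. He proves that it is dominated by a finite height splitting with finitely generated edge stabilisers if either
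\begin{enumerate}[a.]
\item every vertex stabiliser is locally finite height; or
\item every edge stabiliser is locally finite height and has finite height in $G$.
\end{enumerate}
He then asks whether any hypothesis on stabilisers is needed, in three forms.

\begin{question}[{\cite[Questions~1.3, 1.8 and~1.10]{CohenQC}, see also \cite{CohenAA}}]\label{q:cohen}\
\begin{enumerate}
\item Must an acylindrically arboreal hyperbolic group have a non-trivial quasi-convex splitting?
\item For a hyperbolic group, can a non-elementary acylindrical action on a tree always be dominated by a quasi-convex splitting?
\item Must a finitely presented acylindrically arboreal group have a non-elementary acylindrical action on a tree whose edge stabilisers are finitely generated?
\end{enumerate}
\end{question}

We will answer all three parts in the negative. First, we replace (a) and (b) by a single weaker condition, which concerns only subgroups of edge stabilisers.

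\begin{theorem}\label{thm:positive}
Let $G$ be a finitely presented group acting minimally, acylindrically and non-elementarily on a tree $T$. Assume that
\begin{itemize}
\item[$(*)$] for every edge $e$ and each endpoint $v$ of $e$, every finitely generated subgroup of $G_e$ has finite height in $G_v$.
\end{itemize}
Then $T$ is dominated by a finite height splitting with finitely generated edge stabilisers. If $G$ has bounded finite subgroups, this splitting is acylindrical and non-elementary.
\end{theorem}

Condition $(*)$ is sharp, in the sense that every finitely generated subgroup of infinite height in a hyperbolic group is the edge group of an action for which the conclusion fails. More precisely, we have the following.

\begin{theorem}\label{thm:sharp}
Let $B$ be a hyperbolic group and $E$ a finitely generated proper subgroup. There is a group $A\geq E$ such that $G=A*_EB$ is hyperbolic, the action of $G$ on the Bass--Serre tree $T$ is acylindrical and non-elementary, and the following hold, where $\cP$ stands for either ``finite height'' or ``quasi-convex''.
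\begin{enumerate}[a.]
\item The tree $T$ is dominated by a $\cP$ splitting if and only if $E$ is a $\cP$ subgroup of $B$.
\item The group $G$ has a non-trivial $\cP$ splitting if and only if $E$ is contained in a proper $\cP$ subgroup of $B$.
\item If $E$ is contained in no proper finite height subgroup of $B$, then $G$ has no quasi-convex codimension one subgroup.
\end{enumerate}
\end{theorem}

This has two consequences. The first answers parts (1) and (2) of Question~\ref{q:cohen}, even if one is allowed to pass to finite index. The second shows that Conjecture~\ref{conj} cannot be bypassed when promoting arbitrary finite height splittings to quasi-convex ones.

\begin{corollary}\label{cor:virtual}
There is a hyperbolic group with a non-elementary acylindrical splitting over a finitely generated free group, and with no quasi-convex codimension one subgroup. None of its finite index subgroups has a non-trivial quasi-convex splitting.
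\end{corollary}

\begin{corollary}\label{cor:swarup}
Conjecture~\ref{conj} holds if and only if every finite height splitting of a hyperbolic group with finitely generated edge stabilisers is dominated by a quasi-convex splitting.
\end{corollary}

The group $A$ in Theorem~\ref{thm:sharp} has property (T), so these examples have no hierarchy. One of Cohen's reasons for asking Question~\ref{q:cohen}(2) was that it would turn acylindrical hierarchies into quasi-convex ones, and he proves this for finitely presented acylindrical graphs of free groups \cite[Corollary~1.5]{CohenQC}. Our main example shows that it fails at the very next level of the hierarchy.

\begin{theorem}\label{thm:hier}
There is a $C'(1/6)$ group $G$, with $7$ generators and $17$ relators, such that:
\begin{enumerate}
\item $G$ is a non-elementary acylindrical amalgam $F_2*_{F_{14}}B$, where $B$ is an acylindrical finite graph of finitely generated free groups; and
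\item every finite height splitting of $G$ is trivial.
\end{enumerate}
In particular $G$ is hyperbolic and has an acylindrical hierarchy, but it has no non-trivial quasi-convex splitting and hence no quasi-convex hierarchy.
\end{theorem}

Here the edge group and one of the two vertex groups are finitely generated and free. So in Cohen's condition (a) we cannot exempt even one orbit of vertices, and in (b) we cannot drop the requirement of finite height in $G$.

Finally we turn to Question~\ref{q:cohen}(3). Cohen found an acylindrical action of a finitely presented group that is not \emph{dominated} by an acylindrical action with finitely generated edge stabilisers \cite[Proposition~1.9]{CohenQC}, but his group does have other actions of that kind. We rule them all out.

\begin{theorem}\label{thm:fg}
There is a finitely presented acylindrically arboreal group $G$ such that every acylindrical action of $G$ on a tree with finitely generated edge stabilisers has a global fixed point.
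\end{theorem}

The group in Theorem~\ref{thm:fg} is not hyperbolic. We also do not decide Conjecture~\ref{conj}, or whether hyperbolic groups with acylindrical hierarchies are virtually special; see Question~\ref{q:final}.

Several ideas in the proofs come from earlier work. Gluing a subgroup that is malnormal on one side and distorted on the other is the method of Kapovich \cite{Kap99}. Our Kazhdan vertex groups are built as in Belegradek and Osin \cite{BO}. Using relators to force fixed points on trees goes back to Pride \cite{Pride}, and Lemma~\ref{lem:height}(3) is a finite height analogue of an observation of Blass and Neumann on separability \cite{BN}. The use of infinitely generated centralisers in Theorem~\ref{thm:fg} follows Cohen's example.

\section{Preliminaries - Splittings, Height and Small Cancellation}
Trees are simplicial and actions are without inversion. We write $G_v$ and $G_e$ for stabilisers, $\Fix(K)$ for the fixed subtree of a subgroup $K$, and $\ell(g)$ for translation length. A subgroup is \emph{elliptic} if it fixes a vertex, and a splitting of $G$ is \emph{trivial} if $G$ is elliptic. A non-trivial action of a finitely generated group has a unique minimal subtree, and this has finitely many orbits of edges. A non-trivial acylindrical action of a group that is not virtually cyclic is non-elementary \cite[Theorem~1.1]{Osin16}. A \emph{hierarchy} is a splitting of $G$, followed by splittings of its vertex groups, and so on, that reaches finite groups in boundedly many steps. It is acylindrical, or quasi-convex, if each of these splittings is.

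\begin{lemma}\label{lem:acyl}
Let $G$ act acylindrically on a tree.
\begin{enumerate}
\item The normaliser of an infinite elliptic subgroup is elliptic.
\item An element whose centraliser is not virtually cyclic is elliptic.
\end{enumerate}
\end{lemma}
\begin{proof}
An infinite elliptic subgroup has a bounded fixed subtree, whose centre is fixed by the normaliser. The centraliser of a hyperbolic element acts on its axis by translations, with finite kernel.
\end{proof}

\begin{theorem}[{\cite[Lemma~2.2]{DS}}]\label{thm:DS}
Every minimal action of a finitely presented group on a tree is dominated by an action with finitely generated edge stabilisers.
\end{theorem}

\subsection{Finite Height and Quasi-Convex Subgroups}
We will use the definition of height in the following form.

\begin{definition}\label{def:height}
A subgroup $L\leq G$ has \emph{finite height} if there is an $h$ such that no infinite subgroup of $G$ fixes more than $h$ points of $G/L$. It is \emph{almost malnormal} if we may take $h=1$.
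\end{definition}

\begin{lemma}\label{lem:height}
Let $L$ have finite height in $G$.
\begin{enumerate}
\item For every $B\leq G$, the subgroup $L\cap B$ has finite height in $B$.
\item A subgroup of finite height in $L$ has finite height in $G$.
\item If $K\leq L$ is infinite and $sKs^{-1}\leq K$ for some $s\in G$, then $s^m\in L$ for some $m\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the $B$-set $B/(L\cap B)$ embeds in $G/L$. For (2), let $H$ have finite height in $L$. The points of $G/H$ fixed by an infinite subgroup $K$ lie over boundedly many points $gL$, and those over $gL$ correspond to the points of $L/H$ fixed by $g^{-1}Kg$. For (3), $K$ fixes $s^{-j}L$ for every $j\geq0$, so two of these cosets coincide.
\end{proof}

The next lemma applies in particular to trees.

\begin{lemma}\label{lem:vertex}
Let $G$ act on a CAT(0) cube complex with finitely many orbits of hyperplanes. If the hyperplane stabilisers have finite height in $G$, then so do the vertex stabilisers.
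\end{lemma}
\begin{proof}
There is an $h$ such that no infinite subgroup stabilises more than $h$ hyperplanes. Let an infinite subgroup $K$ fix distinct vertices $v_1,\dots,v_m$. The set $\mathcal H$ of hyperplanes that separate some two of them is finite and $K$-invariant. A finite index subgroup of $K$ therefore stabilises every member of $\mathcal H$, and so $|\mathcal H|\leq h$. The $v_i$ are distinguished by the sides of these hyperplanes on which they lie, so $m\leq 2^h$.
\end{proof}

A subgroup $H$ of a finitely generated group has \emph{codimension one} if its Schreier graph has more than one end. We collect the facts about quasi-convexity that we need.

\begin{theorem}\label{thm:qc}
Let $G$ be a hyperbolic group.
\begin{enumerate}
\item \cite{GMRS} Quasi-convex subgroups of $G$ have finite height.
\item \cite[Chapter~III.$\Gamma$]{BH} The intersection of two quasi-convex subgroups is quasi-convex. A subgroup of a quasi-convex subgroup $B$ is quasi-convex in $B$ if and only if it is quasi-convex in $G$.
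\item \cite[Proposition~1.2]{Bowditch} The vertex stabilisers of a quasi-convex splitting with finitely many orbits of edges are quasi-convex.
\item \cite{Sageev95, Sageev97, GMRS} If $H\leq G$ is quasi-convex and has codimension one, then $G$ acts without a global fixed point on a finite dimensional CAT(0) cube complex, with one orbit of hyperplanes and with a hyperplane stabiliser commensurable with $H$.
\end{enumerate}
\end{theorem}

\subsection{Relatively Hyperbolic Amalgams}
If a finitely generated group $G$ is hyperbolic relative to a subgroup $B$, then $B$ is almost malnormal and undistorted, and $G$ is hyperbolic whenever $B$ is \cite{Osin06}. We will need the following case of Dahmani's combination theorem.

\begin{theorem}[{\cite[Theorem~0.1(2)]{Dahmani}}]\label{thm:dahmani}
Let $A$ and $B$ be finitely generated groups with a common subgroup $E$. If $A$ is hyperbolic relative to $E$, then $A*_EB$ is hyperbolic relative to $B$.
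\end{theorem}

\begin{lemma}\label{lem:kazhdan}
Every finitely generated group $E$ is a proper subgroup of an infinite finitely generated group $A$ that has property (T) and is hyperbolic relative to $E$.
\end{lemma}
\begin{proof}
We use \cite[Theorem~2.4]{Osin10}. Suppose that $\Gamma$ is hyperbolic relative to $E$, and that $\Lambda\leq\Gamma$ is \emph{suitable}, meaning that it contains two non-commensurable, non-parabolic elements of infinite order whose maximal elementary subgroups meet trivially. Given a finite set $X\subset\Gamma$, that theorem provides an epimorphism $\eta\colon\Gamma\to A$, injective on $E$, such that $A$ is hyperbolic relative to $\eta(E)$, the subgroup $\eta(\Lambda)$ is suitable, and $\eta(X)\subset\eta(\Lambda)$.

Take $\Lambda$ to be an infinite torsion-free hyperbolic group with property (T), take $\Gamma=E*\Lambda$, and let $X$ generate $E$. Then $A=\eta(\Lambda)$ has property (T). Being suitable, it contains an element of infinite order outside $E$.
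\end{proof}

\subsection{Two Sources of Free Subgroups}
Given cyclically reduced words $W_1,\dots,W_r$, a \emph{piece} is a word that occurs in two different positions in the cyclic words $W_i^{\pm1}$. The family is $C'(\lambda)$ if every piece in $W_i^{\pm1}$ has length less than $\lambda|W_i|$. The following lemma is well known (c.f.\ \cite{Wise01}).

\begin{lemma}\label{lem:sc}
A $C'(1/6)$ family $W_1,\dots,W_r$ in a free group is a basis of a malnormal subgroup. Every non-trivial element of this subgroup, as a reduced word, contains the middle two thirds of some $W_i^{\pm1}$.
\end{lemma}
\begin{proof}
Take a wedge of circles labelled by the $W_i$, and identify the common prefixes of the $2r$ words $W_i^{\pm1}$. These prefixes are pieces, so we obtain a folded graph made of a tree and $r$ arcs, where the $i$th arc contains the middle two thirds of $W_i$. This proves everything except malnormality.

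If malnormality fails, some non-trivial cyclically reduced word labels closed paths $\gamma$ and $\gamma'$ at distinct vertices. As the graph is folded, they are never at the same vertex at the same time. The path $\gamma$ runs over a whole arc, say the $i$th. Let $\delta$ be the corresponding subpath of $\gamma'$. Any subpath of $\delta$ that follows one of the original circles is labelled by a piece, so $\delta$ contains no whole arc. It therefore meets the tree in at most one segment, and is a concatenation of at most two subpaths of the original circles. Hence $|\delta|<|W_i|/3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nf}
Let $K\leq M$ be groups and let $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r\in M$. Assume that the cosets $K\alpha_i$ are pairwise distinct, and that so are the cosets $K\beta_i$. In $M*\langle d\rangle$, put $g_i=\alpha_id\beta_i^{-1}$. Then $\langle K,g_1,\dots,g_r\rangle=K*F(g_1,\dots,g_r)$. Moreover, a reduced word of this free product with $m$ letters $g_i^{\pm1}$ has exactly $m$ letters $d^{\pm1}$ in its normal form in $M*\langle d\rangle$.
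\end{lemma}
\begin{proof}
Two letters $d^{\pm1}$ can cancel only in a subword $g_ikg_j^{-1}$ with $\beta_i^{-1}k\beta_j=1$, or in a subword $g_i^{-1}kg_j$ with $\alpha_i^{-1}k\alpha_j=1$, where $k\in K$. Either equation forces $i=j$ and $k=1$, which does not occur in a reduced word.
\end{proof}

\section{Acylindrical Actions with and without Finite Height Resolutions}

\subsection{Proof of Theorem~\ref{thm:positive}}
The argument refines the counting in \cite{CohenQC}. By counting fixed edges rather than fixed vertices, we avoid having to control the vertex stabilisers of the resolution.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let the action on $T$ be $(k,C)$-acylindrical, and let $\phi\colon T'\to T$ be given by Theorem~\ref{thm:DS}. Since $T$ is minimal, we may replace $T'$ by its minimal subtree. Then $T'$ has finitely many orbits of oriented edges, say $n$.

Let $f$ be an oriented edge of $T'$ whose initial vertex maps to $v$. Then $G_f$ is a finitely generated subgroup of $G_{\phi(f)}$, so by $(*)$ it has finite height in $G_v$. As there are finitely many orbits, one constant $h$ in Definition~\ref{def:height} serves for all $f$. Put $D=nh$.

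Let $K\leq G$ be infinite, let $S$ be its fixed subtree in $T'$, and let $v$ be a vertex of $\phi(S)$, so that $K\leq G_v$. Consider the oriented edges of $T'$ whose initial vertex maps to $v$. Two of them in the same $G$-orbit are in the same $G_v$-orbit. They therefore form at most $n$ orbits under $G_v$, each of the form $G_v/G_f$, and $K$ fixes at most $D$ of them.

It follows that the tree $\phi(S)$ has valence at most $D$. Its diameter is less than $k$, since $K$ is infinite, so it has at most $R=1+D+\dots+D^{k-1}$ vertices. Thus $S$ has at most $DR$ edges. This bound does not depend on $K$, so the edge stabilisers of $T'$ have finite height, and paths of length greater than $DR$ have finite stabilisers.

If $G$ has bounded finite subgroups then the action on $T'$ is therefore acylindrical. It is non-elementary because it is non-trivial and $G$ is not virtually cyclic.
\end{proof}

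Cohen's condition (a) plainly implies $(*)$, and (b) implies $(*)$ by Lemma~\ref{lem:height}. The following example satisfies $(*)$ but neither (a) nor (b).

\begin{example}
Let $B$ be the fundamental group of a closed fibred hyperbolic $3$-manifold, let $\Sigma$ be the fibre subgroup, and let $E=[\Sigma,\Sigma]$. The splitting $B*\Z=B*_E(E*\Z)$ is acylindrical, as $E$ is malnormal in $E*\Z$. Both $\Sigma$ and $E$ are infinite normal subgroups of infinite index in $B$, so (a) and (b) fail. However, finitely generated subgroups of $E$ are quasi-convex in $B$ by \cite{ScottSwarup}, and they have finite height in $E*\Z$ because this group embeds in $F_2$.
\end{example}

\subsection{Relaxing the Condition on Edge Stabilisers}
We next show that when one vertex group has property (T), the other decides which finite height and quasi-convex splittings exist.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
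Let $A$ be given by Lemma~\ref{lem:kazhdan}. By Theorem~\ref{thm:dahmani}, $G=A*_EB$ is hyperbolic relative to $B$. So $G$ is hyperbolic, and $B$ is almost malnormal and quasi-convex in $G$. A path of length $3$ in $T$ has an interior vertex whose stabiliser is conjugate to $A$, and $E$ is almost malnormal in $A$, so the stabiliser of the path is finite. Hyperbolic groups have bounded finite subgroups, and so the action is acylindrical. It is non-elementary because $A\neq E\neq B$ and $G$ is not virtually cyclic.

By Lemmas~\ref{lem:height} and~\ref{lem:vertex} and Theorem~\ref{thm:qc}, the following hold for both meanings of $\cP$.
\begin{itemize}
\item[(i)] A $\cP$ subgroup of $B$ is a $\cP$ subgroup of $G$.
\item[(ii)] If $L$ is a vertex stabiliser of a minimal $\cP$ splitting of $G$, then $L\cap B$ is a $\cP$ subgroup of $B$.
\end{itemize}
We also recall that a group with property (T) fixes a point whenever it acts on a finite dimensional CAT(0) cube complex, and in particular on a tree \cite{NR}.

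We begin with part (a). If $E$ is a $\cP$ subgroup of $B$, then $T$ is itself a $\cP$ splitting by (i). Conversely, let $\phi\colon T'\to T$ be a dominating $\cP$ splitting, which we may take to be minimal. The group $A$ fixes a vertex $u$ of $T'$. Since $A\neq E$, it fixes only one vertex of $T$, and the stabiliser of that vertex is $A$. That vertex must be $\phi(u)$, so $G_u=A$. By (ii), $E=A\cap B$ is a $\cP$ subgroup of $B$.

We now prove part (b). If $E\leq B_0$ for a proper $\cP$ subgroup $B_0$ of $B$, then
\[G=(A*_EB_0)*_{B_0}B\]
is a non-trivial splitting, and it is a $\cP$ splitting by (i). Conversely, given a minimal non-trivial $\cP$ splitting, let $L$ be the stabiliser of a vertex fixed by $A$. By (ii), $L\cap B$ is a $\cP$ subgroup of $B$, and it contains $E$. It is proper because $L\neq G=\langle A,B\rangle$.

For part (c), suppose that $G$ has a quasi-convex codimension one subgroup, and let $X$ be the cube complex of Theorem~\ref{thm:qc}(4). After one cubical subdivision, $A$ fixes a vertex of $X$. There are still finitely many orbits of hyperplanes, and their stabilisers are quasi-convex. So the stabiliser $L$ of this vertex has finite height by Lemma~\ref{lem:vertex}. Then $L\cap B$ has finite height in $B$ and contains $E$, so it equals $B$. Hence $L=G$, contrary to the choice of $X$.
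\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:swarup}]
The forward implication is immediate. For the converse, let $E$ be a finitely generated proper subgroup of finite height in a hyperbolic group $B$. The tree $T$ of Theorem~\ref{thm:sharp} is a finite height splitting by (i) above. If it is dominated by a quasi-convex splitting, then $E$ is quasi-convex in $B$ by part (a).
\end{proof}

\begin{example}
Let $P$ be Higman's group \cite{Higman}, which is infinite and finitely presented and has no proper finite index subgroup. The Rips construction \cite{Rips} gives an exact sequence $1\to E\to B\to P\to1$ with $B$ hyperbolic and $E$ infinite and finitely generated. If $E\leq L\leq B$, then $E$ fixes every point of $B/L$. So if $L$ has finite height then it has finite index, and $L=B$. Theorem~\ref{thm:sharp}(b) now gives a negative answer to parts (1) and (2) of Question~\ref{q:cohen}.
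\end{example}

\subsection{Application to Small Cancellation Groups and Hierarchies}
We now construct an explicit pair $(B,E)$ in which $E$ is free, and then replace the Kazhdan group $A$ by a free group.

Choose positive words $w_1,\dots,w_8$ in $a$ and $b$, each of length $2000$, such that no word of length $20$ occurs in two different positions among them. For example, take disjoint subwords of a binary de Bruijn sequence of order $20$. We will use the following observation three times.
\begin{itemize}
\item[$(\dagger)$] Consider a family of cyclically reduced words, each made of between one and three blocks $w_i^{\pm1}$ and at most five other letters, with no $w_i$ used twice in the family. Then every piece has length less than $150$, and so the family is $C'(1/6)$.
\end{itemize}
Indeed, each occurrence of a piece meets the blocks in at most four intervals. So the piece consists of at most seven segments that lie inside a block in both occurrences, and at most ten other letters. Each of these segments has length at most $19$.

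Let $U=F(a,b,t)$, and define $\varphi\colon U\to U$ by
\[\varphi(a)=w_1tw_2t^{-1}w_3,\qquad \varphi(b)=w_4tw_5t^{-1}w_6,\qquad \varphi(t)=w_7tw_8.\]
By $(\dagger)$ and Lemma~\ref{lem:sc}, $\varphi$ is injective and every non-trivial element of $K=\varphi(U)$ involves $t$. Define
\[M=\langle U,s\mid sus^{-1}=\varphi(u)\text{ for }u=a,b,t\rangle,\qquad B=M*\langle d\rangle.\]
The three relators form a $C'(1/6)$ family by $(\dagger)$, so $B$ is hyperbolic. Let $E\leq B$ be generated by
\begin{gather*}
g_i=a^ida^{-i}\quad(1\leq i\leq10),\qquad g_{11}=ds,\\
g_{12}=sas^{-1},\qquad g_{13}=sbs^{-1},\qquad g_{14}=sts^{-1}.
\end{gather*}

\begin{lemma}\label{lem:pair}\
\begin{enumerate}
\item The group $B$ is an acylindrical finite graph of finitely generated free groups.
\item The group $E$ is free with basis $g_1,\dots,g_{14}$, and $E\neq B$.
\item The only finite height subgroup of $B$ that contains $E$ is $B$.
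\end{enumerate}
\end{lemma}
\begin{proof}
For (1), rewrite the relations of $M$ as
\begin{gather*}
tw_2t^{-1}=w_1^{-1}sas^{-1}w_3^{-1},\qquad tw_5t^{-1}=w_4^{-1}sbs^{-1}w_6^{-1},\\
t(w_8s)t^{-1}=w_7^{-1}s.
\end{gather*}
By $(\dagger)$ and Lemma~\ref{lem:sc}, the six words in $a,b,s$ that appear here form a basis of a malnormal subgroup of $F(a,b,s)$. Thus $B$ is a graph of groups with one vertex group $F(a,b,s)$ and two loops, with stable letters $t$ and $d$. The loop $d$ has trivial edge group, and the two ends of the loop $t$ carry complementary free factors of a malnormal subgroup. Distinct edges at a vertex of the Bass--Serre tree therefore have trivially intersecting stabilisers, and the action is $(2,1)$-acylindrical.

For (2), note that $g_{12},g_{13},g_{14}$ is a basis of $K$. The cosets $Ka^i$ are distinct because $K\cap\langle a\rangle=1$. They differ from $Ks^{-1}$, as the exponent sum of $s$ shows. So Lemma~\ref{lem:nf} applies to $g_1,\dots,g_{11}$, and gives $E=K*F(g_1,\dots,g_{11})$ and $E\cap M=K$.

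For (3), let $L\geq E$ have finite height in $B$. We have $sKs^{-1}\leq K\leq L$, so $s^m\in L$ for some $m\geq1$ by Lemma~\ref{lem:height}(3). Hence
\[U=s^{-1}Ks\leq s^{-m}Ks^m\leq L.\]
Then $L$ also contains $d=a^{-1}g_1a$ and $s=d^{-1}g_{11}$, so $L=B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:virtual}]
Apply Theorem~\ref{thm:sharp}(c) to this pair. An edge stabiliser of a minimal non-trivial quasi-convex splitting of a finite index subgroup of $G$ would be a quasi-convex codimension one subgroup of $G$, so the second statement follows from the first.
\end{proof}

The elements $g_1,\dots,g_{10}$ are all conjugate in $B$. We will glue them to elements of $F(x,y)$ that cannot all have the same translation length unless $F(x,y)$ is elliptic. Let $n=10^4$, and for $1\leq j\leq14$ put
\[W_j=\prod_{k=jn+1}^{(j+1)n}X_j^kY_j,\qquad
(X_j,Y_j)=\begin{cases}
(x,\ yxy^{-1}) & j=1,2,\\
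(x,\ yx^{-1}y^{-1}) & j=3,4,\\
(y,\ xyx^{-1}) & j=5,6,\\
(y,\ xy^{-1}x^{-1}) & j=7,8,\\
(xy,\ xy^{-1}) & 9\leq j\leq14.
\end{cases}\]

\begin{lemma}\label{lem:words}\
\begin{enumerate}
\item The family $W_1,\dots,W_{14}$ is $C'(1/100)$.
\item If $F(x,y)$ acts on a tree and $\ell(W_1)=\dots=\ell(W_{10})$, then $F(x,y)$ is elliptic.
\end{enumerate}
\end{lemma}
\begin{proof}
The words $W_j$ are cyclically reduced as written, and $|W_j|>n^2$. Each factor $X_j^kY_j$ has length at most $30n+2$. Together with the letter before it, the factor contains one of the words
\[y^{-1}x^ky,\qquad x^{-1}y^kx,\qquad y^{-1}(xy)^kxy^{-1}.\]
No exponent $k$ is used twice, so this word occurs in only one position in the cyclic words $W_i^{\pm1}$. Every piece therefore has length less than $70n<n^2/100$, which proves (1).

For (2), suppose that $F(x,y)$ is not elliptic. Let $\sigma_j=\sum_{k=jn+1}^{(j+1)n}k$, which is strictly increasing in $j$.

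First assume that $x$ is hyperbolic. Choose $Y\in\{yxy^{-1},yx^{-1}y^{-1}\}$ so that, if the axes of $x$ and $Y$ share an edge, then $x$ and $Y$ translate along it in the same direction. Let $p$ be a point on the axis of $x$ at minimal distance from the axis of $Y$. For $k>0$, the segments $[p,x^{-k}p]$ and $[p,Yp]$ meet only in $p$, and so do $[p,Y^{-1}p]$ and $[p,x^kp]$. Let $j$ be either of the two indices with $(X_j,Y_j)=(x,Y)$. Reading the powers of $W_j$ concatenates translates of the segments $[p,x^kp]$ and $[p,Yp]$ without backtracking, and so traces out an axis for $W_j$. Hence
\[\ell(W_j)=\sigma_j\ell(x)+n\operatorname{dist}(p,Yp),\]
which is different for the two values of $j$. The case in which $y$ is hyperbolic is symmetric.

Now assume that $x$ and $y$ are both elliptic. Their fixed subtrees are joined by a bridge of length $D>0$. The elements $x^{\pm1}$ fix only one endpoint of the bridge, and $y^{\pm1}$ fix only the other. The words $W_9$ and $W_{10}$ alternate between $x$ and $y^{\pm1}$, so each traces out its axis as a concatenation of translates of the bridge, one for each letter. Hence $\ell(W_j)=2D(\sigma_j+n)$ for $j=9,10$, and again these differ.
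\end{proof}

The following is a more precise version of Theorem~\ref{thm:hier}.

\begin{theorem}
The presentation
\[G=\langle a,b,t,s,d,x,y\mid sus^{-1}=\varphi(u)\ (u=a,b,t),\ \ W_j=g_j\ (1\leq j\leq14)\rangle\]
is $C'(1/6)$. The group $G$ is a non-elementary $(3,1)$-acylindrical amalgam $F(x,y)*_EB$, and every finite height splitting of $G$ is trivial.
\end{theorem}
\begin{proof}
Pieces among the first three relators are bounded by $(\dagger)$. A piece shared by one of these and a relator $W_jg_j^{-1}$ lies in $g_j^{\pm1}$, so has length at most $21$. A piece among the last fourteen relators consists of at most two pieces of the family $\{W_j\}$ and at most $21$ other letters. So the presentation is $C'(1/6)$.

By Lemmas~\ref{lem:words}(1) and~\ref{lem:sc}, the $W_j$ form a basis of a malnormal subgroup of $F(x,y)$. It is a proper subgroup, since it has rank $14$. With Lemma~\ref{lem:pair}(2), this shows that $G=F(x,y)*_EB$ is a non-trivial $(3,1)$-acylindrical amalgam. It is non-elementary because $G$ is not virtually cyclic.

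Suppose that $G$ has a non-trivial finite height splitting, which we may take to be minimal. The elements $W_1,\dots,W_{10}$ are all conjugate to $d$, so $F(x,y)$ fixes a vertex by Lemma~\ref{lem:words}(2). The stabiliser $L$ of this vertex has finite height by Lemma~\ref{lem:vertex}. So $L\cap B$ has finite height in $B$ and contains $E$, and Lemma~\ref{lem:pair}(3) gives $B\leq L$. Thus $L=G$, a contradiction.
\end{proof}

The remaining assertions of Theorem~\ref{thm:hier} follow. By Lemma~\ref{lem:pair}(1) the amalgam extends to an acylindrical hierarchy, whose last step consists of free actions of free groups. By Theorem~\ref{thm:qc}(1), $G$ has no non-trivial quasi-convex splitting.

\subsection{Infinitely Generated Edge Stabilisers}
Our last construction proves Theorem~\ref{thm:fg}. We will use centralisers to force an infinitely generated subgroup into an edge stabiliser, and arrange that every finitely generated group containing it also contains a whole vertex group.

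Let $P$ be Higman's group, with its standard generators $p_1,\dots,p_4$, and put $p_0=1$. Let $F$ be free of rank $4$, let $f\mapsto\bar f$ be an epimorphism $F\to P$, and let $S\neq1$ be its kernel. Every finitely generated subgroup of $F$ is an intersection of finite index subgroups \cite{Hall}, and $P$ has no proper finite index subgroup. So the only finitely generated subgroup of $F$ that contains $S$ is $F$.

Let $N=P*\langle z\rangle$. For $p\in P$, let $\theta_p$ be the automorphism of $N$ that fixes $P$ pointwise and sends $z$ to $zp$. Then $\theta_p\theta_q=\theta_{pq}$, so we may form
\[A=N\rtimes F,\qquad fgf^{-1}=\theta_{\bar f}(g)\quad(f\in F,\ g\in N).\]
The group $A$ is finitely presented, and $D=N\times S$ is a normal subgroup of $A$ with quotient $P$. Finally, put
\[H=\langle p_iz^3p_i : 0\leq i\leq4\rangle\leq N,\qquad G=\langle A,\tau\mid[\tau,h]=1\text{ for all }h\in H\rangle.\]
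As $H$ is finitely generated, $G$ is finitely presented. The following is a more precise version of Theorem~\ref{thm:fg}.

\begin{theorem}
Let $D^+=\langle D,\tau\mid[\tau,h]=1\text{ for all }h\in H\rangle$. The splitting $G=A*_DD^+$ is non-elementary and $(5,1)$-acylindrical. Every acylindrical action of $G$ on a tree with finitely generated edge stabilisers is trivial.
\end{theorem}
\begin{proof}
We first locate the elements of $A$ that witness the failure of $H$ to be malnormal.

\begin{claim}\label{claim:conj}
If $a\in A$ and $aHa^{-1}\cap H\neq1$, then $a\in D$.
\end{claim}

Every element of $N$ that is not conjugate into $P$ is conjugate to a word
\[z^{\varepsilon_1}q_1z^{\varepsilon_2}q_2\cdots z^{\varepsilon_m}q_m,\qquad m\geq1,\ \ \varepsilon_i=\pm1,\ \ q_i\in P,\]
in which $q_i\neq1$ whenever $\varepsilon_i\neq\varepsilon_{i+1}$, with indices read modulo $m$. This word is unique up to cyclic permutation. Call the index $i$ \emph{straight} if $\varepsilon_i=\varepsilon_{i+1}$.

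Let $h\in H$ be non-trivial. Apply Lemma~\ref{lem:nf} in $P*\langle z^3\rangle$, with $K=1$, $\alpha_i=p_i$ and $\beta_i=p_i^{-1}$. It shows that the powers of $h$ have unboundedly many letters $z^{\pm3}$, so $h$ is not conjugate into $P$. The cyclic word of $h$ is obtained from a cyclically reduced word in $P*\langle z^3\rangle$ by expanding each letter $z^{\pm3}$. So it has straight indices, and $q_i=1$ for at least two thirds of them.

The automorphism $\theta_p$ replaces $q_i$ by $pq_i$, $q_ip^{-1}$, $pq_ip^{-1}$ or $q_i$, according as $(\varepsilon_i,\varepsilon_{i+1})$ is $(1,1)$, $(-1,-1)$, $(1,-1)$ or $(-1,1)$. The result is again a word of the above form, with the same straight indices. If $p\neq1$, every trivial $q_i$ becomes non-trivial. So at most one third of the straight indices of $\theta_p(h)$ have $q_i=1$, and $\theta_p(h)$ is not conjugate in $N$ to an element of $H$. Now write $a=gf$ with $g\in N$ and $f\in F$. If $aha^{-1}=g\theta_{\bar f}(h)g^{-1}$ lies in $H$, then $\bar f=1$. This proves the claim.

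\medskip
We can now prove acylindricity. Let $g\neq1$ fix a path of length $5$ in the Bass--Serre tree of $A*_DD^+$. After translating, $g$ fixes a path $v_0,\dots,v_4$ in which $v_1$ and $v_2$ are the base vertices, with stabilisers $D^+$ and $A$, and $v_3=av_1$ for some $a\in A\setminus D$.

In the HNN-extension $D^+$, the intersection of $D$ with a conjugate of $D$ by an element outside $D$ lies in a $D$-conjugate of $H$. Both $g$ and $a^{-1}ga$ fix the edge $[v_1,v_2]$ and a second edge at $v_1$. Hence $g\in d_1Hd_1^{-1}$ and $a^{-1}ga\in d_2Hd_2^{-1}$ for some $d_1,d_2\in D$. Claim~\ref{claim:conj} gives $d_1^{-1}ad_2\in D$, contradicting $a\notin D$. So the action is $(5,1)$-acylindrical. It is non-elementary because $A\neq D\neq D^+$ and $G$ is not virtually cyclic.

\begin{claim}\label{claim:fg}
Every finitely generated subgroup $L$ of $G$ that contains $D$ also contains $A$.
\end{claim}

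Let $L$ act on the Bass--Serre tree of the HNN-extension of $A$ that defines $G$, and let $v$ be the vertex stabilised by $A$. Then $L_v=L\cap A$ contains $N$. The stabilisers of the edges at $v$ lie in $A$-conjugates of $H$, and so in $N$. Consider the quotient graph of groups for $L$. The map $L_v\to L_v/N$ extends to an epimorphism $L\to L_v/N$ that kills the other vertex groups and the stable letters. So $L_v/N$ is a finitely generated subgroup of $A/N=F$. It contains $S$, so it equals $F$, and the claim is proved.

\medskip
Now let $G$ act acylindrically on a tree $T$ with finitely generated edge stabilisers. A non-trivial element of $S$ has infinite order and commutes with $N$, so it is elliptic by Lemma~\ref{lem:acyl}(2). Applying Lemma~\ref{lem:acyl}(1) twice, we see that $N$ is elliptic, and then that $A$ is elliptic. Let $u$ be a vertex fixed by $A$.

Put $r_0=z$ and $r_i=z^3p_i$ for $1\leq i\leq4$. These elements generate $N$ and have infinite order. Each has a non-trivial power $h_i$ in $H$, namely $h_0=z^3$ and $h_i=r_i^2=z^3\cdot p_iz^3p_i$. Since $h_i\in A$ is elliptic, its centraliser in $G$ fixes a vertex $u_i$ by Lemma~\ref{lem:acyl}(1). This centraliser contains $r_i$, $S$ and $\tau$.

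In particular $\tau$ is elliptic. Let $u'$ be the vertex of $\Fix(\tau)$ closest to $u$. As $u_i\in\Fix(\tau)$, the path $[u,u_i]$ contains $[u,u']$. Both $r_i$ and $S$ fix $u$ and $u_i$, so they fix $[u,u']$. This holds for every $i$, and therefore $D=N\times S$ fixes $[u,u']$. Each edge of this path has a finitely generated stabiliser, which contains $A$ by Claim~\ref{claim:fg}. So $u'$ is fixed by $\langle A,\tau\rangle=G$.
\end{proof}

The proof above relies on large centralisers, which hyperbolic groups do not have. Also, the group of Theorem~\ref{thm:hier} is virtually compact special by \cite{Wise04, Agol}, although it has no quasi-convex hierarchy. Our examples therefore leave the following open.

\begin{question}\label{q:final}
Let $G$ be a hyperbolic group.
\begin{enumerate}
\item If $G$ is acylindrically arboreal, does it have a non-elementary acylindrical splitting over finitely generated subgroups?
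\item If $G$ has an acylindrical hierarchy, is it virtually compact special?
\end{enumerate}
\end{question}

\end{document}
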